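\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\begin{document}

\title{Indivisibility of class numbers via ternary theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beckwith's quantitative form of Wiles' theorem on imaginary quadratic fields with prescribed local behavior and class number prime to $\ell$. The required field is read off from the first coefficient prime to $\ell$, in one arithmetic progression, of a classical theta series. The proof uses no mock modular forms, no twists and no $U$ or $V$ operators, and it gives a smaller bound under weaker hypotheses.
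\end{abstract}

\maketitle

\section{Introduction}
The class numbers $h(D)$ of imaginary quadratic fields go back to Gauss, whose genus theory determines their parity. Their divisibility by an odd prime $\ell$ is far less well understood. Cohen and Lenstra \cite{CL} predict that $\ell\nmid h(D)$ for a proportion $\prod_{n\ge1}(1-\ell^{-n})$ of the negative fundamental discriminants $D$. For $\ell=3$, Davenport and Heilbronn \cite{DH} obtained a positive proportion. For $\ell\ge5$, Hartung \cite{Hartung} found infinitely many such $D$, and Kohnen and Ono \cite{KO} found $\gg\sqrt X/\log X$ of them with $|D|<X$.

Applications to elliptic curves, such as those of James and Ono \cite{JO}, also require control of the field at finitely many primes. Existence theorems of this kind are due to Bruinier \cite{Bruinier}, to Wiles \cite{Wiles}, and to Beckwith, Raum and Richter \cite{BRR}.

Fix a prime $\ell\ge5$. Let $\Sigma=(S_0,S_+,S_-)$ be a triple of disjoint finite sets of odd primes different from $\ell$. We call $\Sigma$ \emph{admissible} if
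\begin{itemize}
\item no prime of $S_0$ is $1 \bmod \ell$,
\item no prime of $S_+$ is $-1 \bmod \ell$,
\item no prime of $S_-$ is both $1\bmod\ell$ and $-1\bmod 4$.
\end{itemize}
An imaginary quadratic field has \emph{type $\Sigma$} if the primes of $S_0$, $S_+$ and $S_-$ are respectively ramified, split and inert in it.

\begin{theorem*}[Wiles]
For every admissible $\Sigma$, some field of type $\Sigma$ has class number prime to $\ell$.
\end{theorem*}

This statement gives no bound on the discriminant. Beckwith \cite{Beckwith} used it to produce many such fields of controlled size. Let $s$ be the product of the primes in $S_0\cup S_+\cup S_-$, and put
\[
N_\Sigma:=4(Q_\Sigma s)^6,\qquad M_\Sigma:=\tfrac18[\mathrm{SL}_2(\Z):\Gamma_0(N_\Sigma)].
\]
Here $Q_\Sigma=1$ if $S_-\neq\emptyset$. Otherwise $Q_\Sigma$ is the least odd prime not dividing $s$ which is not both $1\bmod\ell$ and $-1\bmod4$. The main theorem of \cite{Beckwith} is the following.

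\begin{theorem}[Beckwith]\label{thm:beckwith}
Let $\Sigma$ be admissible, and let $p>M_\Sigma$ be a prime with
\begin{enumerate}
\item $\leg p\ell=1$ and $p\not\equiv1\pmod\ell$,
\item $p\equiv1\pmod8$,
\item $\leg pr=1$ for all odd primes $r\le M_\Sigma$ other than $\ell$.
\end{enumerate}
Then for some positive integer $k_p\le pM_\Sigma$ prime to $p$, the field $\Q(\sqrt{-k_pp})$ has type $\Sigma$ and $\ell\nmid h(-k_pp)$.
\end{theorem}

Our purpose is to give a simpler proof, which yields a little more. Put
\[
m:=\prod_{r\in S_+\cup S_-}r\ \prod_{r\in S_0}r^2 .
\]

\begin{theorem}\label{thm:main}
Let $\Sigma$ be admissible, with $m>1$. Let $p\neq\ell$ be a prime which splits in $\Q(\sqrt{-j})$ for all $1\le j\le m^3$. Then for some positive integer $k<pm^3$ prime to $p$, the number $-kp$ is the discriminant of a field of type $\Sigma$ and $\ell\nmid h(-kp)$.
\end{theorem}

Letting $p$ vary gives the following count, in which $\pi$ is the prime counting function.

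\begin{corollary}\label{cor:count}
Let $\Sigma$ be admissible, with $m>1$. As $X\to\infty$, the number of fields of type $\Sigma$ with $|D|<X$ and $\ell\nmid h(D)$ is at least
\[
\left(\frac{1}{2^{\pi(m^3)+1}m^{3/2}}-o(1)\right)\frac{\sqrt X}{\log X}.
\]
\end{corollary}

The proof in \cite{Beckwith} starts from Zagier's Eisenstein series, which is a harmonic Maass form. Its nonholomorphic part is removed by twisting at an inert prime, and this is the reason for $Q_\Sigma$. The local conditions are imposed by further twists and by $U$ and $V$ operators. Finally $p$ is brought in through $U(p)-pV(p)$, a combination chosen so that the unwanted coefficients cancel. The recent versions over totally real fields \cite{BH,Hoang} also bring in the varying prime through $U$ and $V$.

We put $p$ into the modular form from the start, by using the theta series of the definite quaternion algebra ramified at $p$, as in Gross \cite{Gross}. This series is holomorphic by construction. Its unwanted coefficients are zero, because a field in which $p$ splits does not embed in the algebra. All the local conditions, together with divisibility by $p$, are then imposed by one congruence. We keep two ideas of Kohnen and Ono: the use of Sturm's bound, and the choice of $p$ with prescribed behavior in all small quadratic fields. The idea of combining these with Wiles' theorem is Beckwith's.

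\begin{remark}
Theorem \ref{thm:beckwith} implies Wiles' theorem, so any proof of it must quote or reprove that result. As in \cite{Beckwith}, we quote it once, to see that a series is nonzero modulo $\ell$. The field we take from it has unknown size and is unramified at $p$. In Section \ref{sec:volume} we show that a short volume computation can replace even this citation, unless $S_-$ contains a prime that is $1\bmod\ell$ or $S_0$ contains a prime that is $-1\bmod\ell$. In those two cases we do not know how to avoid it.
\end{remark}

Section 2 recalls the theta series and restricts it to an arithmetic progression. Section 3 contains the proofs, and Section 4 compares the constants in an example.

\section{Ternary theta series}
\subsection{Gross's Eisenstein series}
Write $q=e^{2\pi iz}$, and let $p$ be an odd prime. In the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, choose representatives for the left ideal classes of a maximal order, and let $R_i$ be their right orders. Put $w_i=|R_i^\times|/2$. The reduced norm is a positive definite integral ternary form on the lattice
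\[
L_i:=\{x\in\Z+2R_i:\ \Trd x=0\}.
\]
We define
\begin{equation}\label{eq:G}
G(z)=\sum_{n\ge0}g(n)q^n:=\sum_i\frac1{w_i}\sum_{x\in L_i}q^{\Nrd x}.
\end{equation}

For the quadratic order of discriminant $\Delta<0$, let $h(\Delta)$ be its class number, and let $u(\Delta)\in\{1,2,3\}$ be half the number of its units. Put $e(\Delta)=0$ if $p$ divides its conductor, and $e(\Delta)=1-\leg{\Delta}{p}$ otherwise. The following classical facts are in \cite[\S1 and \S12]{Gross}, where the series is normalized as $G/2$.

\begin{theorem}[Eichler, Gross]\label{thm:gross}
The series $G$ is a holomorphic modular form of weight $3/2$ on $\Gamma_0(4p)$ with trivial character. For $n>0$,
\begin{equation}\label{eq:eichler}
g(n)=\sum_{\Delta}e(\Delta)\frac{h(\Delta)}{u(\Delta)},
\end{equation}
where $\Delta$ runs over the discriminants for which $-n/\Delta$ is the square of an integer.
\end{theorem}

The first assertion is the usual transformation law for theta series. The second restates Eichler's count of embeddings \cite{Eichler}. Indeed, a vector of norm $n$ in $L_i$ amounts to an optimal embedding into $R_i$ of one of the orders in \eqref{eq:eichler}. For each $\Delta$, these embeddings form $e(\Delta)h(\Delta)$ orbits in all under the groups $R_i^\times$, and an orbit for $R_i$ has $w_i/u(\Delta)$ elements.

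Since $6g(n)\in\Z$ for $n>0$, we may reduce these coefficients modulo $\ell$.

\begin{lemma}\label{lem:coeff}
Let $K$ be an imaginary quadratic field of discriminant $D$.
\begin{enumerate}
\item If $p$ is inert in $K$ and $\ell\nmid h(D)$, then $g(p^2|D|)\not\equiv0\pmod\ell$.
\item If $K=\Q(\sqrt{-n})$ and $g(n)\not\equiv0\pmod\ell$, then $-n=Df^2$ for an integer $f$, the prime $p$ does not split in $K$, and $\ell\nmid h(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the sum \eqref{eq:eichler} runs over $\Delta=D$ and $\Delta=p^2D$, and it equals $2h(D)/u(D)$. In (2), the sum is nonempty, so $-n=Df^2$. Each $\Delta$ in it is the discriminant of an order of $K$. Hence $e(\Delta)=0$ if $p$ splits in $K$, and $h(D)\mid h(\Delta)$ in any case \cite[Theorem 7.24]{Cox}.
\end{proof}

\begin{remark}
In terms of Hurwitz class numbers, $g(n)=H(p^2n)-pH(n)$. We do not use this identity, but it explains why $G$ can take the place of the operator $U(p)-pV(p)$ in \cite{Beckwith}.
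\end{remark}

\subsection{Sieving the theta series}
The next lemma is the standard computation with translates (compare \cite[Lemma 3.6]{Shimura}). We include it because we need the precise group.

\begin{lemma}\label{lem:sieve}
Suppose that $p\nmid m$ and $p\mid t$, and put
\[
F(z):=\sum_{n\equiv t\ (\mathrm{mod}\ pm)}g(n)q^n .
\]
Then $F^4$ is a holomorphic modular form of weight $6$ on $\Gamma:=\Gamma_0(4p^2m^2)\cap\Gamma_1(m)$, and $[\mathrm{SL}_2(\Z):\Gamma]\le6p(p+1)m^3$.
\end{lemma}

\begin{proof}
With $P=pm$, we have
\[
F(z)=\frac1P\sum_{j\bmod P}e^{-2\pi ijt/P}\,G(z+j/P).
\]
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, and write $c=4P^2c_0$. The matrix
\[
\begin{pmatrix}1&j/P\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-d^2j/P\\0&1\end{pmatrix}
=\begin{pmatrix}a+cj/P&b-bcdj/P-cd^2j^2/P^2\\ c&d-cd^2j/P\end{pmatrix}
\]
lies in $\Gamma_0(4p)$. It has the same theta multiplier $\leg cd\varepsilon_d^{-1}$ as $\gamma$, because for this $c$ the multiplier depends only on $d$ modulo $4c_0$. So, with $J=\leg cd\varepsilon_d^{-1}\sqrt{cz+d}$,
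\[
G(\gamma z+j/P)=J^3\,G(z+d^2j/P).
\]
Now $d^2t\equiv t\pmod P$, since $p\mid t$ and $d\equiv1\pmod m$. Reindexing the sum by $d^2j$ therefore gives $F(\gamma z)=J^3F(z)$, and $J^{12}=(cz+d)^6$. The coefficients of $F^4$ grow polynomially, so it is holomorphic at the cusps. Finally, the index of $\Gamma$ is
\[
\varphi(m)\,[\mathrm{SL}_2(\Z):\Gamma_0(4p^2m^2)]=6p(p+1)m^3\prod_{r\mid m}(1-r^{-2}),
\]
where $r$ runs over primes.
\end{proof}

\section{Proofs of the theorems and the corollary}
\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
For $f\in\Z[[q]]$, let $\ord_\ell(f)$ be the order of vanishing of $f\bmod\ell$ at $q=0$. We use the following bound from \cite{Sturm}.

\begin{theorem}[Sturm]
Let $f\in\Z[[q]]$ be a holomorphic modular form of integer weight $\kappa$ on a congruence subgroup $\Gamma$. If $f\not\equiv0\pmod\ell$, then $\ord_\ell(f)\le\frac{\kappa}{12}[\mathrm{SL}_2(\Z):\Gamma]$.
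\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $p$ splits in $\Q(\sqrt{-1})$ but not in $\Q(\sqrt{-p})$, we have $p\equiv1\pmod4$ and $p>m^3$. So $\Sigma$ remains admissible when $p$ is added to $S_-$. By Wiles' theorem there is a field of type $\Sigma$, of discriminant $D_0$ say, in which $p$ is inert and for which $\ell\nmid h(D_0)$. Put $t=p^2|D_0|$. Then $g(t)\not\equiv0\pmod\ell$ by Lemma \ref{lem:coeff}(1).

Every $n\equiv t\pmod{pm}$ satisfies
\begin{equation}\label{eq:local}
p\mid n,\qquad \leg{-n}{r}=\pm1\ \text{ for } r\in S_\pm,\qquad r\,\|\,n\ \text{ for } r\in S_0 .
\end{equation}
These conditions exclude $n=0$, because $m>1$. For $n>0$ they imply that $\Q(\sqrt{-n})$ has type $\Sigma$.

Now let $n$ be the least positive integer with $n\equiv t\pmod{pm}$ and $g(n)\not\equiv0\pmod\ell$. For $F$ as in Lemma \ref{lem:sieve}, Sturm's theorem gives
\[
4n=\ord_\ell\big((6F)^4\big)\le3p(p+1)m^3<4p^2m^3 .
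\]
Let $D$ be the discriminant of $K=\Q(\sqrt{-n})$. By Lemma \ref{lem:coeff}(2), we have $-n=Df^2$ and $\ell\nmid h(D)$, and $p$ does not split in $K$. If $p^2\mid n$, then $K=\Q(\sqrt{-j})$ with $j=n/p^2<m^3$, so $p$ splits in $K$, a contradiction. Hence $p\,\|\,n$. It follows that $D=-kp$ with $p\nmid k$ and $k\le n/p<pm^3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:beckwith}}
If all three sets are empty, we impose the extra condition $S_-=\{3\}$, so that $m=3$, while keeping the original values of $s$, $Q_\Sigma$ and $M_\Sigma$. The new triple is admissible. In every case $m\le(Q_\Sigma s)^2/3$, since either the original $S_-$ contains an odd prime or $Q_\Sigma\ge3$. Therefore
\[
m^3<N_\Sigma/8\le M_\Sigma .
\]
Condition (1) gives $p\ne\ell$. By (1)--(3) and quadratic reciprocity, $-1$ and all primes up to $M_\Sigma$ are nonzero squares modulo $p$. So $p$ splits in $\Q(\sqrt{-j})$ for $1\le j\le m^3$, and Theorem \ref{thm:main} supplies $k_p<pm^3<pM_\Sigma$. \qed

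\subsection{Proof of Corollary \ref{cor:count}}
An odd prime $p\neq\ell$ satisfies the hypothesis of Theorem \ref{thm:main} when $-1$ and all primes up to $m^3$ are nonzero squares modulo $p$. By the prime number theorem for arithmetic progressions, the number of such $p\le\sqrt{X/m^3}$ is asymptotic to $2^{-\pi(m^3)}m^{-3/2}\sqrt X/\log X$. Each of them gives a discriminant $-kp>-X$. Three primes $p<p'<p''$ cannot give the same discriminant, since $p'p''$ would then divide $k<pm^3<p^2$. \qed

\subsection{Nonvanishing without Wiles' theorem}\label{sec:volume}
The proofs above are complete and do not depend on this subsection. In Section \ref{sec:mainproof}, Wiles' theorem served only to find one $t>0$ satisfying \eqref{eq:local} with $g(t)\not\equiv0\pmod\ell$. We now find such a $t$ directly in most cases.

We need the following consequence of the $q$-expansion principle \cite[VII.3]{DR}, \cite[\S1.6]{Katz}. If a holomorphic modular form of integer weight on $\Gamma(N)$, $N\ge3$, has coefficients in $\Z[1/N,e^{2\pi i/N}]$ at $\infty$, then it has coefficients in that ring at every cusp. Bruinier \cite{Bruinier} and Radu \cite{Radu} have used this principle for similar nonvanishing statements.

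\begin{proposition}\label{prop:volume}
Let $\Sigma$ and $p$ be as in Theorem \ref{thm:main}. Suppose that no prime of $S_-\cup\{p\}$ is $1\bmod\ell$ and that no prime of $S_0$ is $-1\bmod\ell$. Then every residue class $t\bmod pm$ satisfying \eqref{eq:local} contains some $n>0$ with $g(n)\not\equiv0\pmod\ell$.
\end{proposition}

\begin{proof}
We first compute the proportion $\delta$ of $x\in L_i/pmL_i$ with $\Nrd x\equiv t\pmod{pm}$. Modulo $p$ the norm form has rank one, so $p$ contributes a factor $1/p$. For a prime $r\mid m$, the lattice $L_i\otimes\Z_r$ consists of the $2\times2$ matrices of trace zero, on which $-\Nrd$ is the form $a^2+bc$. The congruence $a^2+bc\equiv-t\pmod r$ has $r^2+\leg{-t}{r}r$ solutions. If $r\,\|\,t$, each of the $r^2-1$ nonzero solutions lifts to $r^2$ solutions modulo $r^2$, and the zero solution does not lift. Hence, for every $i$,
\[
\delta=\frac1p\prod_{r\in S_+}\frac{r+1}{r^2}\prod_{r\in S_-}\frac{r-1}{r^2}\prod_{r\in S_0}\frac{r^2-1}{r^4}.
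\]

Each $L_i$ has covolume $2p$, and $\sum_i 1/w_i=(p-1)/12$ by Eichler's mass formula \cite[\S1 and \S12]{Gross}. Let $F$ be as in Lemma \ref{lem:sieve}. On the imaginary axis, \eqref{eq:G} expresses $F$ in terms of Riemann sums for $\int_{\mathbb R^3}e^{-2\pi y|x|^2}dx=(2y)^{-3/2}$. Thus
\[
\lambda:=\lim_{y\to0^+}(2y)^{3/2}F(iy)=\frac{(p-1)\,\delta}{24p}.
\]
By admissibility and our hypotheses, $\lambda$ is an $\ell$-adic unit.

Suppose that $F\equiv0\pmod\ell$. Then $(6F/\ell)^4$ has integer coefficients, and its level $4p^2m^2$ is prime to $\ell$. But its constant term at the cusp $0$ is $-2^{-6}(6\lambda/\ell)^4$, which is not $\ell$-integral. This contradicts the $q$-expansion principle.
\end{proof}

\section{An example}
\begin{example}
Take $\ell=5$, $S_+=\{3\}$ and $S_0=S_-=\emptyset$, as in \cite[\S4]{Beckwith}. Then $M_\Sigma>10^7$, while $m^3=27$. Theorem \ref{thm:main} applies to every prime $p\equiv1\pmod8$ which is a nonzero square modulo each odd prime up to $23$, for instance $p=87481$. It gives a fundamental discriminant $-kp$ with $k<27p$ such that $3$ splits in $\Q(\sqrt{-kp})$ and $5\nmid h(-kp)$. This particular $p$ is $1\bmod5$, a class which Theorem \ref{thm:beckwith} excludes. For those $p$ which are $-1\bmod5$, Proposition \ref{prop:volume} gives the same conclusion without Wiles' theorem.
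\end{example}

\begin{thebibliography}{99}

\bibitem{Beckwith} O. Beckwith, \emph{Indivisibility of class numbers of imaginary quadratic fields}, Res. Math. Sci. \textbf{4} (2017); arXiv:1612.04443.

\bibitem{BH} O. Beckwith and T. Ho\`ang, \emph{Selmer groups of CM-twists of elliptic curves}, arXiv:2609.23847.

\bibitem{BRR} O. Beckwith, M. Raum and O. K. Richter, \emph{Imaginary quadratic fields with $\ell$-torsion-free class groups and specified split primes}, arXiv:2305.19272.

\bibitem{Bruinier} J. H. Bruinier, \emph{Nonvanishing modulo $\ell$ of Fourier coefficients of half-integral weight modular forms}, Duke Math. J. \textbf{98} (1999), 595--611.

\bibitem{CL} H. Cohen and H. W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Lecture Notes in Math. \textbf{1068}, Springer, 1984, 33--62.

\bibitem{Cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

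\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{Eichler} M. Eichler, \emph{Zur Zahlentheorie der Quaternionen-Algebren}, J. Reine Angew. Math. \textbf{195} (1955), 127--151.

\bibitem{Gross} B. H. Gross, \emph{Heights and the special values of $L$-series}, Number theory (Montreal, 1985), CMS Conf. Proc. \textbf{7}, Amer. Math. Soc., 1987, 115--187.

\bibitem{Hartung} P. Hartung, \emph{Proof of the existence of infinitely many imaginary quadratic fields whose class number is not divisible by $3$}, J. Number Theory \textbf{6} (1974), 276--278.

\bibitem{Hoang} T. Ho\`ang, \emph{Relative class numbers of CM extensions: valuation bounds and indivisibility}, arXiv:2611.36495.

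\bibitem{JO} K. James and K. Ono, \emph{Selmer groups of quadratic twists of elliptic curves}, Math. Ann. \textbf{314} (1999), 1--17.

\bibitem{Katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem{KO} W. Kohnen and K. Ono, \emph{Indivisibility of class numbers of imaginary quadratic fields and orders of Tate--Shafarevich groups of elliptic curves with complex multiplication}, Invent. Math. \textbf{135} (1999), 387--398.

\bibitem{Radu} C.-S. Radu, \emph{A proof of Subbarao's conjecture}, J. Reine Angew. Math. \textbf{672} (2012), 161--175.

\bibitem{Shimura} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

\bibitem{Sturm} J. Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.

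\bibitem{Wiles} A. Wiles, \emph{On class groups of imaginary quadratic fields}, J. Lond. Math. Soc. (2) \textbf{92} (2015), 411--426.

\end{thebibliography}

\end{document}
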